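\documentclass[11pt]{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{A Short Proof that Critical Sets Contain\\ Long Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Fix $0<d\leq 1$, let $p$ be a large prime, and let $S$ minimize the number of
three-term arithmetic progressions among the subsets of
${\mathbb Z}/p{\mathbb Z}$ of size at least $dp$. Croot proved that $S$
contains an arithmetic progression of length $\log^{1/4+o(1)}p$. We give a
short proof by an exchange argument, which also raises the exponent from
$1/4$ to $1/3$.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. By a 3AP we mean an ordered triple $n,n+m,n+2m$ of
residues modulo $p$; it is called trivial if $m\equiv 0 \pmod p$, and trivial
3AP's are included in all counts. Following Croot \cite{croot}, we call
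$S\subseteq{\mathbb Z}/p{\mathbb Z}$ a critical set for the density $d$ if
$|S|\geq dp$ and no set of at least $dp$ residues has fewer 3AP's than $S$.

We prove that such a set contains a long progression, and nearly fills a much
longer one.

\begin{theorem}\label{main_theorem}
For each $0<d\leq 1$ there is a constant $K>0$ with the following property.
Let $L\geq 1$, let $p$ be a prime that is sufficiently large in terms of $d$
and $L$, and put
$$
\epsilon\ =\ \frac{K\log\log p}{\log^{1/3}p}.
$$
Then every critical set $S\subseteq{\mathbb Z}/p{\mathbb Z}$ for the density
$d$ contains an arithmetic progression of length at least $1/\epsilon$.

In addition, some arithmetic progression
$N\subseteq{\mathbb Z}/p{\mathbb Z}$ of length at least $\log^L p$ satisfies
$$
|S\cap N|\ >\ (1-\epsilon)|N|.
$$
\end{theorem}

The main theorem of \cite{croot} consists of these two assertions with
$\epsilon=1/\log^{1/4+o(1)}p$, and so it follows from Theorem
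\ref{main_theorem}.

For comparison, Gowers's bounds for Szemer\'edi's theorem \cite{gowers} give,
in an arbitrary set of fixed positive density, a progression whose length is
of the order of a five-fold iterated logarithm of $p$. Sumsets of two such
sets do much better: Green \cite{green}, improving on Bourgain
\cite{bourgain}, found progressions of length $\exp(c\sqrt{\log p})$ in them.

There has also been later work on critical sets themselves. Green and Sisask
\cite{greensisask} determined the small sets with the most 3AP's, and hence,
on taking complements, the critical sets for $d$ close to $1$. For general
$d$, Croot \cite{croot_structure} showed that a minimizing weight function is
close to an indicator function, and to its own average over a Bohr
neighborhood. The mean error in the latter statement is
$O((\log\log p)^{-2/3})$, which is too large to give the theorem of
\cite{croot}.

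\bigskip

\noindent {\bf Comments: } Call a residue outside $S$ a {\it hole}. After a
suitable dilation, we suppose that every short interval has many holes. We
take the elements of $S$ in a popular residue class to a small modulus, and
move each of them to a random hole nearby. The moves are so short that the
large Fourier coefficients of $S$ barely change. As a result, the change in
the number of 3AP's comes, up to a small error, from the 3AP's formed by the
old and new positions alone. The old positions are dense in a progression and
form many 3AP's, while the new ones are scattered and take part in few. So
the count drops, and $S$ was not critical.

The proof in \cite{croot} convolves $S$ with a progression, rescales the
result, and rounds it to a set by Hoeffding's inequality. It then constructs
an auxiliary set with few 3AP's, intersects the two sets after a random affine
map, controls the intersection by the second moment method, and repairs its
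cardinality. The exchange replaces all of these steps. It preserves the
cardinality exactly, and its only use of probability is one expectation.

Several ingredients are Croot's. From \cite{croot} we take the use of
Parseval's identity and Dirichlet's principle, the appeal to Varnavides's
theorem, and the idea that vacating a progression saves 3AP's. The dilation
appears in \cite{croot_density}. Our blocks and residue class are analogous
to the cosets and subspace in his finite field argument \cite{croot_fields},
and transfers of weight between two points are used in
\cite{croot_structure}.

The only result we quote is Varnavides's counting form of Roth's theorem.
Some input of this kind is needed, since a set of $\lceil dp\rceil$ residues
with only trivial 3AP's would be critical.

\section{Proof of Theorem \ref{main_theorem}}

We use the same letter for a set and its indicator function, and write
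$\|y\|$ for the distance from $y$ to the nearest integer. For a real function
$g$ on ${\mathbb Z}/p{\mathbb Z}$, let
$\hat g(a)=\sum_n g(n)e^{2\pi i an/p}$ and
\begin{equation}\label{count}
T(g)\ =\ \sum_{n,m}g(n)g(n+m)g(n+2m)
\ =\ \frac1p\sum_a \hat g(a)^2\,\hat g(-2a).
\end{equation}
Thus $T(S)$ is the number of 3AP's in $S$. Parseval's identity reads
$\sum_a|\hat g(a)|^2=p\sum_n g(n)^2$.

Asymptotic notation refers to $p\to\infty$ with $d$ and $L$ fixed. Put
$$
\eta=\frac{\log\log p}{\sqrt{\log p}},\qquad
q=\left\lfloor\frac{\log^{1/3}p}{\log\log p}\right\rfloor,\qquad
r=\lceil\log^L p\rceil,\qquad \ell=qr,
$$
and note that $\eta q^{3/2}=o(1)$.

Let $S$ be a critical set, and let $R$ be the set of $a$ for which
$|\hat S(a)|$ or $|\hat S(-2a)|$ exceeds $\eta p$. Parseval's identity gives
$|R|\leq 2\eta^{-2}$. Since $\log\ell=O(\log\log p)$, it follows that
$\ell^{2|R|}=p^{o(1)}<p$. Cut $[0,1)^R$ into $\ell^{2|R|}$ cubes of side
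$\ell^{-2}$. Two of the $p$ residues $y$ have their points
$(ay/p \bmod 1)_{a\in R}$ in the same cube, and their difference
$t\not\equiv 0$ satisfies $\|at/p\|\leq\ell^{-2}$ for all $a\in R$.

Replacing $S$ by its dilate $\{n: tn\in S\}$ replaces $R$ by $tR$, and affects
neither the hypothesis nor the conclusions of the theorem. We may therefore
assume that
\begin{equation}\label{low}
\|a/p\|\ \leq\ \ell^{-2}\qquad\mbox{for all } a\in R.
\end{equation}

Our first lemma gives the effect of moving some elements a short distance.

\begin{lemma}\label{move_lemma}
Let $A\subseteq S$ with $|A|\leq p/q$. Move each element of $A$ a distance at
most $\ell$ to a hole, with different elements going to different holes. Let
$B$ be the set of these holes, and put $C=(S\setminus A)\cup B$ and
$f(n)=B(n)-A(n)$. Then
$$
T(C)\ =\ T(S)+T(f)+o(p^2/q^2).
$$
\end{lemma}

\noindent {\bf Proof of the Lemma. } Substitute $\hat C=\hat S+\hat f$ into
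(\ref{count}). Besides $T(S)$ and $T(f)$, we get six sums
$$
\frac1p\sum_a \hat g_1(a)\,\hat g_2(a)\,\hat g_3(-2a),
$$
in which each $g_i$ is $S$ or $f$, and both occur. In each sum we bound one
factor pointwise and apply the Cauchy--Schwarz inequality to the other two.
For this we use the fact that $a\mapsto -2a$ permutes the residues, together
with
$$
\sum_a|\hat S(a)|^2\ \leq\ p^2,\qquad
\sum_a|\hat f(a)|^2\ =\ 2p|A|\ \leq\ 2p^2/q\ \leq\ p^2.
$$

For $a\notin R$, we bound a factor $\hat S$ by $\eta p$. At least one of the
remaining factors is $\hat f$, so these $a$ contribute at most
$$
\frac1p\cdot\eta p\cdot p\cdot p\sqrt{2/q}
\ =\ \sqrt2\,\eta q^{3/2}\,\frac{p^2}{q^2}\ =\ o(p^2/q^2)
$$
in absolute value.

For $a\in R$, (\ref{low}) shows that moving $n$ by at most $\ell$ changes each
of $e^{2\pi i an/p}$ and $e^{-4\pi i an/p}$ by at most $4\pi/\ell$. Summing
over the moves, we find that $|\hat f(a)|$ and $|\hat f(-2a)|$ are at most
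$4\pi p/(q\ell)$. So these $a$ contribute at most
$$
\frac1p\cdot\frac{4\pi p}{q\ell}\cdot p^2
\ =\ \frac{4\pi}{r}\,\frac{p^2}{q^2}\ =\ o(p^2/q^2)
$$
in absolute value.\ \ \ \ $\blacksquare$
\bigskip

To make $T(f)$ negative, we give each element of $A$ a choice of destinations.

\begin{lemma}\label{scatter_lemma}
Let $A\subseteq{\mathbb Z}/p{\mathbb Z}$, and for each $n\in A$ let $H_n$ be a
set of $M\geq1$ residues, these sets being disjoint from $A$ and from each
other. Then there is a set $B$, consisting of one element from each $H_n$,
such that $f(n)=B(n)-A(n)$ satisfies
$$
T(f)\ \leq\ -T(A)+\frac{12|A|^2}{M}+|A|.
$$
\end{lemma}

\noindent {\bf Proof of the Lemma. } Each 3AP in $A$ contributes $-1$ to
$T(f)$. Every other 3AP that contributes lies in $A\cup B$, has a term
outside $A$, and contributes at most $1$. Exactly $|B|=|A|$ of these are
trivial. If $X$ is the number of non-trivial ones, it therefore suffices to
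choose $B$ so that $X\leq 12|A|^2/M$.

Choose one element of each $H_n$ uniformly and independently, and let $w(y)$ be
the probability that $y\in A\cup B$. Then $\sum_y w(y)=2|A|$, and
$w(y)\leq 1/M$ for $y\notin A$. Three distinct residues $y_1,y_2,y_3$ all lie
in $A\cup B$ with probability at most $w(y_1)w(y_2)w(y_3)$: the probability is
zero if two of them belong to the same $H_n$, and otherwise the three events
are independent. There are three possible positions for a term outside $A$,
and the other two terms determine the 3AP. Hence
$$
E(X)\ \leq\ \frac3M\Bigl(\sum_y w(y)\Bigr)^2\ =\ \frac{12|A|^2}{M},
$$
and some choice of $B$ has $X\leq E(X)$.\ \ \ \ $\blacksquare$
\bigskip

A set $A$ with many 3AP's will come from the theorem of Varnavides
\cite{varnavides}.

\begin{theorem}\label{varnavides_theorem}
For every $0<\alpha\leq 1$ there is $c>0$ such that, for all sufficiently
large integers $x$, every subset of $\{1,\dots,x\}$ of size at least
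$\alpha x$ contains at least $cx^2$ triples of integers $n,n+m,n+2m$.
\end{theorem}

Let $c$ be this constant for $\alpha=d/2$, and put $M=\lceil 24/c\rceil$; both
depend only on $d$. Put $x=r\lfloor p/\ell\rfloor$, so that $x\leq p/q$ and
$x\sim p/q$. Cut $\{1,\dots,qx\}$ into blocks of $\ell$ consecutive integers.
We claim that
\begin{equation}\label{claim}
\mbox{some block contains fewer than $Mr$ holes.}
\end{equation}

Suppose not. The blocks together contain at least $dp-\ell\geq dqx/2$ elements
of $S$. So one of the $q$ progressions
$$
P\ =\ \{v,\ v+q,\ \dots,\ v+(x-1)q\},\qquad 1\leq v\leq q,
$$
meets $S$ in a set $A$ with $dx/2\leq|A|\leq x$. Identifying $P$ with
$\{1,\dots,x\}$, we get $T(A)\geq cx^2$ from Theorem
\ref{varnavides_theorem}.

Each block contains at most $r$ elements of $A$ and at least $Mr$ holes. We
can therefore give each $n\in A$ a set $H_n$ of $M$ holes in its own block,
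with no hole used twice. Choose $B$ by Lemma \ref{scatter_lemma}, and move
each $n\in A$ to the chosen element of $H_n$. The resulting set $C$ has
$|C|=|S|$, and the two lemmas give
$$
T(C)-T(S)\ \leq\ -cx^2+\frac{12x^2}{M}+x+o(x^2)
\ \leq\ \Bigl(-\frac c2+o(1)\Bigr)x^2\ <\ 0.
$$
Since $S$ is critical this is impossible, and (\ref{claim}) follows.

Let $N$ be a block as in (\ref{claim}). It is an arithmetic progression of
length $qr\geq\log^L p$, and
$$
|S\cap N|\ >\ qr-Mr\ =\ \Bigl(1-\frac Mq\Bigr)|N|.
$$
Its holes split $S\cap N$ into at most $Mr$ runs of consecutive integers, so
one of the runs has length greater than $q/M-1$. With $K=2M$ we have
$M/q\leq\epsilon$ and $q/M-1\geq1/\epsilon$ for large $p$, which proves both
assertions of Theorem \ref{main_theorem}.\ \ \ \ $\blacksquare$

\end{document}
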